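# Complementary series in the Ramond and twisted sectors of de Sitter spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Dirac field on two-dimensional de Sitter spacetime with arbitrary mass, arbitrary monodromy and an arbitrary constant electric field. The universal covering of the de Sitter group is always unitarily implemented on the Fock space, and we determine the non-tempered part of this representation completely. It has at most four irreducible components, whose weights are given in closed form. An invariant vector exists only for Neveu-Schwarz spinors in zero field. For Ramond spinors of mass $m$ its place is taken by the complementary series of weight $m^2+\nu^2$, where $\cos\pi\nu=\sinh\pi m$.

## 1. Introduction

A spinor carried around the spatial circle of $dS_2$ may return multiplied by a phase. Epstein and Moschella [1] compared the two real phases. They found a de Sitter covariant Dirac field in the Neveu-Schwarz (NS) case, while the two-point function of their massless Ramond field is invariant under rotations only.

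Later work extended this obstruction to scalars. No invariant Hadamard state exists for anti-periodic fields, for any other nontrivial monodromy, or in a constant electric field [2, 3, 4]. These results do not say which representation of the group is carried by a sector without a vacuum. Closest to that question is the work of Galati and Vitouladitis [5] on the Ising spin and disorder fields, which create Ramond states of a Majorana fermion. They derive non-perturbative constraints on the late-time exponents of these fields and test them numerically.

Here we determine what replaces the vacuum for the Dirac field. Let $m$ be the mass, $E$ the electric field and $-e^{2\pi i\alpha}$ the monodromy. The central quantity is

$$\Delta_0=m^2+E^2+\nu^2,\qquad \sin^2\pi\nu=\sin^2\pi\alpha+\sinh^2\pi E-\sinh^2\pi\sqrt{m^2+E^2}.$$

It is the exact rate at which matrix elements decay under large boosts, and it vanishes only if $\alpha=E=0$. When $0<\Delta_0<\frac12$, the Fock space contains the complementary series of weight $\Delta_0$. We also find all the other complementary series that occur, with their multiplicities. The dichotomy of [1] thus corresponds to the zero of an explicit function of $(m,E,\alpha)$.

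The massless case follows from known results [7, 8]. To our knowledge the massive case is new. We do not decompose the tempered part.

The theorem is stated in Section 2. Section 3 reduces the problem to an angle between two lines in $\mathbb C^2$, and Section 4 constructs the representation. Section 5 treats the two extreme values of the angle. In Section 6 we find the behaviour of matrix elements at large rapidity. This restricts the possible weights, and a deformation of the angle fixes their multiplicities in Section 7. Section 8 discusses Ramond fields and the flat limit. Two calculations are left to the appendices.

## 2. The twisted Dirac equation and its symmetries

We use the metric $ds^2=(dt^2-d\theta^2)/\cos^2t$, with $|t|<\pi/2$. Let $m\ge0$, $E\in\mathbb R$ and $-\frac12<\alpha\le\frac12$. For the rescaled spinor $\psi=(\cos t)^{-1/2}\phi$, the Dirac equation is

$$i\partial_t\psi=H_J(t)\psi,\qquad H_k(t)=(k+E\tan t)\,\sigma_3+m\sec t\;\sigma_1,\qquad J=-i\partial_\theta. \tag{1}$$

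We impose $\psi(t,\theta+2\pi)=-e^{2\pi i\alpha}\psi(t,\theta)$, so that $J$ has eigenvalues $k\in\mathbb Z+\alpha+\frac12$. The NS case is $\alpha=0$ and the Ramond case is $\alpha=\frac12$. Let $\mathfrak h$ be the space of square integrable Cauchy data at $t=0$, and set

$$\mu=\sqrt{m^2+E^2},\qquad z=\alpha+i\mu .$$

The matrix

$$M_t(p)=\cos t\,H_p(t)+i(E\cos t-p\sin t)$$

commutes with $H_p$ and satisfies $i\partial_tM_t=\frac12\{\sigma_3,M_t\}=H_{p+1/2}M_t-M_tH_{p-1/2}$. Hence $L=e^{i\theta}M_t(J+\frac12)$ maps solutions to solutions. Eliminating $m$ by (1), its action on $\phi$ is

$$L=e^{i\theta}\left[i\cos t\,\partial_t-\sin t\,\partial_\theta+\left(\tfrac12\sigma_3+iE\right)\cos t\right].$$

Write $L=B_1+iB_2$ with $B_1,B_2$ symmetric. These are the two boosts, each accompanied by a diagonal change of frame and gauge, as in the cocycle of [1]. Since $M_0(p)^*M_0(p)=p^2+\mu^2$,

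$$[J,L]=L,\qquad [L^*,L]=2J. \tag{2}$$

These operators generate a unitary representation $u$ on $\mathfrak h$ of the universal covering $\widetilde G$ of $SL(2,\mathbb R)$.

We recall the unitary dual of $\widetilde G$ [9]. The Casimir operator is

$$\mathcal C=B_1^2+B_2^2-J^2=L^*L-J(J+1),$$

and eigenvalues of $J$ will be called spins. The tempered irreducible representations are the principal series, where $\mathcal C\ge\frac14$, and the lowest and highest weight representations $\mathsf D_h^\pm$ with $h\ge\frac12$.

Every other irreducible representation contains a spin $j$ with $|j|<\frac12$ exactly once, and has $\mathcal C=\Delta(1-\Delta)$ with $|j|\le\Delta<\frac12$. It is determined by $(\Delta,j)$, and we denote it by $\mathsf C(\Delta,j)$. It is trivial if $\Delta=0$ and belongs to the complementary series if $\Delta>|j|$. By convention, $\mathsf C(\Delta,j)$ is the zero space when $\Delta\ge\frac12$.

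The quantum field satisfies $\{\psi(f),\psi(g)^*\}=\langle f,g\rangle$ for $f,g\in\mathfrak h$. A projection $P$ defines an irreducible Fock representation, whose vacuum is annihilated by all $\psi(Pf)$ and $\psi((1-P)f)^*$. Two projections give equivalent representations if and only if their difference is Hilbert-Schmidt [10].

Let $\mathcal F$ be the Fock space of the positive frequency projection of the flat cylinder,

$$P^0=\tfrac12\left(1+\operatorname{sgn}(J-\alpha)\,\sigma_3\right).$$

The positive spectral projection of $H_J(0)$ gives the same space. So do pure quasi-free Hadamard states, since their covariances differ from $P^0$ by operators of order $-1$ on the circle (cf. [11]). This motivates the choice of $\mathcal F$ but is not used in the proofs.

Define $\nu\in[0,|\alpha|]\cup i[0,\mu]$, $\varepsilon$ and $\Delta_n$ by

$$\sin^2\pi\nu=\sin^2\pi\alpha+\sinh^2\pi E-\sinh^2\pi\mu, \tag{3}$$

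$$\varepsilon=\tfrac12-\operatorname{Re}\nu,\qquad \Delta_n=\mu^2+\nu^2+n\varepsilon\quad(n=0,1,2,\dots). \tag{4}$$

For $Q\in\mathbb Z$, choose $j_Q\equiv Q(\alpha+\frac12)\pmod 1$ with $|j_Q|\le\frac12$.

**Theorem.** *For all $m$, $E$ and $\alpha$ the following statements hold.*

*(a) There is a unique unitary representation $U$ of $\widetilde G$ on $\mathcal F$ such that $U(g)\psi(f)U(g)^{-1}=\psi(u(g)f)$.*

*(b) There is a tempered representation $U_{\rm temp}$ such that*

$$U\simeq\mathsf C(\Delta_0,0)\oplus\mathsf C(\Delta_1,j_1)\oplus\mathsf C(\Delta_1,j_{-1})\oplus\mathsf C(\Delta_2,0)\oplus U_{\rm temp}.$$

*(c) Let $U_\tau$ represent the boost of rapidity $\tau$ generated by $B_2$. There are a dense subspace $\mathcal F_0$ and a rotation invariant unit vector $\Omega\in\mathcal F_0$ such that, as $\tau\to+\infty$,*

$$\langle\Psi,U_\tau\Phi\rangle=O(e^{-\Delta_0\tau})\quad(\Psi,\Phi\in\mathcal F_0),\qquad e^{\Delta_0\tau}\langle\Omega,U_\tau\Omega\rangle\to c>0 .$$

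## 3. The two lines of positive frequency

Let $\ell^2$ have orthonormal basis $e_k$, $k\in\mathbb Z+\alpha+\frac12$. It carries the principal series representation $\pi$ given by

$$Je_k=ke_k,\qquad Le_k=\left(k+\tfrac12+i\mu\right)e_{k+1}. \tag{5}$$

Let $\Pi$ be the projection on the modes $k>\alpha$.

**Proposition 1.** *There is a unitary identification $\mathfrak h=\ell^2\otimes\mathbb C^2$ with $u=\pi\otimes1$. There are rank one projections $p_\pm$ of $\mathbb C^2$ such that*

$$P=\Pi\otimes p_++(1-\Pi)\otimes p_- \tag{6}$$

*differs from $P^0$ by a Hilbert-Schmidt operator. If $z\ne0$, the sine $s$ of the angle between their ranges satisfies*

$$s^2=\frac{\sin^2\pi\alpha+\sinh^2\pi E}{\sin^2\pi\alpha+\sinh^2\pi\mu}. \tag{7}$$

*If $z=0$, one can take $s=0$.*

*Proof.* For $z\ne0$, consider the recursion

$$(p+i\mu)\,w_{p+1/2}=(p\sigma_3+m\sigma_1+iE)\,w_{p-1/2},\qquad p\in\mathbb Z+\alpha. \tag{8}$$

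Each step is unitary. The solutions therefore form a copy of $\mathbb C^2$, with the $k$-independent scalar product $w_k^*w'_k$. The map $e_k\otimes w\mapsto(2\pi)^{-1/2}e^{ik\theta}w_k$ is unitary and carries (5) into the generators of $u$.

Suppose $m>0$. Appendix A constructs nonzero solutions $w^\pm$ with the following properties: the lower component of $w^+_k$ is $O(1/k)$ as $k\to+\infty$, the upper component of $w^-_k$ is $O(1/|k|)$ as $k\to-\infty$, and their angle is given by (7). Let $p_\pm$ project on $w^\pm$. Then $P-P^0$ is $O(1/|k|)$ on the mode $k$, so it is Hilbert-Schmidt.

If $m=0$ and $z\neq0$, the recursion is diagonal. The two chiralities give $P=P^0$ and $s=1$. If $z=0$, both sides of (8) vanish at $p=0$. We replace that step by $w_{1/2}=\sigma_1w_{-1/2}$, which gives $P=P^0$ and $s=0$. ∎

From now on we work with (5) and (6), and for $z\ne0$ we let $s\in[0,1]$ vary freely. We define $\nu$ by

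$$\sin^2\pi\nu=s^2|\sin\pi z|^2-\sinh^2\pi\mu, \tag{9}$$

and $\varepsilon,\Delta_n$ by (4). At the physical value (7) this agrees with (3). As $s$ goes from $0$ to $1$, $\nu^2$ increases from $-\mu^2$ to $\alpha^2$. In particular $\varepsilon>0$ for $s<1$.

## 4. De Sitter covariance on the Fock space

Let $\Omega$ be the vacuum of $P$, and normalize the charge $Q$ to vanish on it. Let $\mathcal F_0$ be the span of the vectors obtained from $\Omega$ by creating finitely many particles and holes in definite modes $k$. A hat denotes normal ordered second quantization on $\mathcal F_0$.

The operator $L$ fails to commute with $P$ only on the link from $k=\alpha-\frac12$ to $k=\alpha+\frac12$. Both $PL(1-P)$ and $(1-P)LP$ have Hilbert-Schmidt norm $s|z|$. The Schwinger term therefore cancels:

$$[\hat L^*,\hat L]=2\hat J+\|PL(1-P)\|_2^2-\|(1-P)LP\|_2^2=2\hat J. \tag{10}$$

Thus (2) holds on $\mathcal F_0$, and $\Omega$ has spin zero. The spins in charge $Q$ belong to $j_Q+\mathbb Z$.

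Let $N$ be the sum of $|k-\alpha|+\frac12$ over all particles and holes. Each of $\hat J,\hat B_1,\hat B_2$ changes $N$ by at most $2$. Each is the sum of a bounded operator and an operator whose quadratic form is bounded by a multiple of $N$. Consequently, if $N\le n$ on $\Psi$, a product of $r$ generators satisfies

$$\|\hat X_1\cdots\hat X_r\Psi\|\le C^r(n+1)(n+3)\cdots(n+2r-1)\|\Psi\| .$$

So $\mathcal F_0$ consists of analytic vectors with a common radius of convergence, and Nelson's criterion [12, Lemma 9.1] gives a unitary representation $U$ of $\widetilde G$. Covariance follows by exponentiating $[\hat X,\psi(f)^*]=\psi(Xf)^*$. Uniqueness follows because the field is irreducible and $\widetilde G$ has no nontrivial character. This proves (a).

The same estimate shows that the closure of $\mathcal F_0$ in the space of smooth vectors is $U$-invariant. A dense invariant space of smooth vectors is dense in the smooth topology [13]. Hence $\mathcal F_0$ is a core for the Casimir operator of $U$.

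We shall also need the dependence on the parameters. Use a basis of $\mathbb C^2$ adapted to $p_+$ for $k>\alpha$, and one adapted to $p_-$ for $k<\alpha$. Choose the phases so that the two bases differ by a real rotation of sine $s$, and label the modes by $k-\alpha$. Then $P$, $\mathcal F$ and $\mathcal F_0$ do not depend on the parameters, and the generators on $\mathcal F_0$ are affine in $\alpha$. The parameter $s$ occurs on a single link, so

$$\|\hat L(s)-\hat L(s')\|\to0\qquad\text{as } s'\to s. \tag{11}$$

## 5. Parallel and orthogonal lines

**Proposition 2.** *Statements (b) and (c) hold for $s=0$ and for $s=1$. The summands of weights $\Delta_0$ and $\Delta_2$ have charge zero, and those of weight $\Delta_1$ have charges $\pm1$.*

*Proof.* For $s=0$, $P$ commutes with $u$. The vector $\Omega$ is invariant. Its orthogonal complement lies in a sum of tensor products of copies of $\pi$ and $\bar\pi$, and is therefore tempered. This agrees with $\Delta_0=0$ and $\varepsilon=\frac12$.

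For $s=1$, $\mathcal F$ is the tensor product of the Fock spaces $\mathcal F^+$ of $(\ell^2,\Pi)$ and $\mathcal F^-$ of $(\ell^2,1-\Pi)$. The action on each factor is the one used by Okounkov [7]. The separate Schwinger terms are $\pm|z|^2$, so the two vacua have spins $\pm|z|^2/2$.

Filling the nearest modes shows that the lowest spin in the charge $n$ sector of $\mathcal F^+$ is nondegenerate and equals

$$h_n=\tfrac12\left[\mu^2+(\alpha+n)^2\right]>0.$$

That sector is the sum of one $\mathsf D^+_{h_n}$ and of representations $\mathsf D^+_h$ with $h\ge h_n+1$. The charge $-n$ sector of $\mathcal F^-$ has the same form with $\mathsf D^-$ in place of $\mathsf D^+$.

We now use the following result [8, Section 2]. The product $\mathsf D_h^+\otimes\mathsf D_{h'}^-$ is tempered if $h+h'\ge\frac12$. Otherwise it is the sum of a tempered representation and one copy of $\mathsf C(h+h',h-h')$.

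The inequality $h_n+h_{n'}<\frac12$ requires $|\alpha+n|$ and $|\alpha+n'|$ to lie in $\{|\alpha|,1-|\alpha|\}$. The possible weights are therefore

$$\mu^2+\alpha^2,\qquad \mu^2+\alpha^2+\tfrac12-|\alpha|\ \ \text{(twice)},\qquad \mu^2+(1-|\alpha|)^2,$$

with charges $0$, $\pm1$ and $0$. Since $\nu=|\alpha|$, these are $\Delta_0,\Delta_1,\Delta_2$.

Finally, matrix elements of $\mathsf D^\pm_h$ between vectors of definite spin are $O(e^{-h\tau})$. Here every $h$ is at least $h_0=\Delta_0/2$, and $\langle\Omega,U_\tau\Omega\rangle=(\cosh\frac\tau2)^{-2\Delta_0}$. This proves (c). ∎

## 6. Matrix elements of large boosts

In this section $s<1$. Fix $0<\beta<\frac12$, with $\beta>\varepsilon$ if $\varepsilon<\frac12$. Let $\mathcal P$ denote the class of scalar, vector or operator valued functions of the form

$$\sum_{n=0}^{n_0}c_ne^{-n\varepsilon\tau}+O(e^{-\beta\tau}),\qquad\tau\to+\infty,$$

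where the $c_n$ are constant and the error is estimated in norm. This class is closed under products and exponentials. By the Neumann series, it is closed under inversion when $c_0$ is invertible.

### 6.1 The boosted projection

On $\ell^2$, put $\pi_\tau=e^{i\tau B_2}$ and $X_\tau=\pi_\tau\Pi\pi_\tau^*-\Pi$. Then $\|X_\tau\|\le1$. Let $\iota:\mathbb C^2\to\ell^2$ send the standard basis to $e_{\alpha+1/2},e_{\alpha-1/2}$. Equation (5) gives

$$i[B_2,\Pi]=-\iota K\iota^*,\qquad K=\frac12\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}.$$

Define $Zf=\int_{\mathbb R}\pi_r\iota f(r)\,dr$ for $f\in L^2(\mathbb R;\mathbb C^2)$. With $\chi$ denoting characteristic functions,

$$X_\tau=-\int_0^\tau\pi_r\iota K\iota^*\pi_r^*\,dr=-Z\chi_{[0,\tau]}KZ^*. \tag{12}$$

We compare $X_\tau$ with $R=-ZKZ^*$, which commutes with $\pi_r$.

Appendix B identifies $\ell^2$ with $L^2(\mathbb R,d\omega/2\pi;\mathbb C^2)$ so that $B_2$ is multiplication by $\omega$. Each $e_k$ becomes a function $G_k(\omega)$, holomorphic for $|\operatorname{Im}\omega|<\frac12$ and rapidly decreasing in closed substrips.

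Let $G$ be the matrix with columns $G_{\alpha+1/2},G_{\alpha-1/2}$. Then $Z$ is the Fourier transform followed by multiplication by $G$, so it is bounded. The operator $R$ is multiplication by $R(\omega)=-G(\omega)KG(\bar\omega)^*$. Appendix B proves that

$$\operatorname{tr}R(\omega)=0,\qquad R(\omega)^2=T(\omega)\,1,\qquad T(\omega)=\frac{|\sin\pi z|^2}{\cosh^2\pi\omega+\sinh^2\pi\mu}. \tag{13}$$

By (9),

$$1-s^2T(\omega)=\frac{\cosh^2\pi\omega-\sin^2\pi\nu}{\cosh^2\pi\omega+\sinh^2\pi\mu}. \tag{14}$$

In the strip $|\operatorname{Im}\omega|<\frac12$ we have $\operatorname{Re}\cosh\pi\omega>0$. So (14) has no zeros there unless $\nu$ is real and positive. In that case it has exactly two, the simple zeros $\pm i\varepsilon$.

Call a $\tau$-dependent vector *elementary* if it is $e$ or $\pi_\tau e$, where $e$ is a fixed finite combination of the $e_k$.

**Lemma 3.** *For $\lambda=\pm s$ and elementary $f,g$, the function $\langle f,(1+\lambda X_\tau)^{-1}g\rangle$ belongs to $\mathcal P$.*

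*Proof.* Put $S=(1+\lambda R)^{-1}=(1-\lambda R)/(1-s^2T)$. For finite combinations $e,e'$, shift the $\omega$-contour to $\operatorname{Im}\omega=\pm\beta$. This gives

$$\langle e,\pi_rSe'\rangle=c_\pm e^{-\varepsilon|r|}+O(e^{-\beta|r|}),\qquad r\to\pm\infty. \tag{15}$$

We now pass from $[0,\tau]$ to its complement, as is usual for truncated convolution operators [14]. Let $Z_\tau=Z\chi_{\mathbb R_-}+\pi_\tau Z\chi_{\mathbb R_+}$. Equation (12) becomes $X_\tau=R+Z_\tau KZ_\tau^*$. With $A_\tau=1+\lambda Z_\tau^*SZ_\tau K$, the resolvent identity gives

$$A_\tau^{-1}=1-\lambda Z_\tau^*(1+\lambda X_\tau)^{-1}Z_\tau K, \tag{16}$$

$$(1+\lambda X_\tau)^{-1}=S-\lambda SZ_\tau KA_\tau^{-1}Z_\tau^*S. \tag{17}$$

On $L^2(\mathbb R_-)\oplus L^2(\mathbb R_+)$, the diagonal blocks of $Z_\tau^*SZ_\tau$ do not depend on $\tau$. The off-diagonal blocks have kernels $\iota^*\pi_{\pm(\tau+|r|+|r'|)}S\iota$. By (15), each is $e^{-\varepsilon\tau}$ times a fixed operator, up to an error $O(e^{-\beta\tau})$ in Hilbert-Schmidt norm. Hence $A_\tau\in\mathcal P$.

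Since $\|\lambda X_\tau\|\le s<1$, equation (16) bounds $A_\tau^{-1}$ uniformly. The norm limit of $A_\tau$ is therefore invertible, and $A_\tau^{-1}\in\mathcal P$.

Equation (15) also shows that $\langle f,Sg\rangle$, $Z_\tau^*Sf$ and $Z_\tau^*Sg$ belong to $\mathcal P$. The claim follows from (17). ∎

### 6.2 The decay rate

**Proposition 4.** *For $\Psi,\Phi\in\mathcal F_0$, the function $e^{\Delta_0\tau}\langle\Psi,U_\tau\Phi\rangle$ belongs to $\mathcal P$. For $\Psi=\Phi=\Omega$ its limit is positive.*

*Proof.* Put $D(\tau)=\langle\Omega,U_\tau\Omega\rangle$. It is real, because the rotation by $\pi$ fixes $\Omega$ and reverses the boost.

The vector $U_\tau\Omega$ is the vacuum of the boosted projection $P_\tau$, and

$$Y=P_\tau-P=X_\tau\otimes(p_+-p_-).$$

The eigenvalues of $p_+-p_-$ are $\pm s$, so $\|Y\|<1$. By (12), $X_\tau$ has trace norm at most $|z|\tau$. Let $\vartheta_i$ be the principal angles between $P$ and $P_\tau$. Then $Y$ has eigenvalues $\pm\sin\vartheta_i$, and the overlap of the two vacua has modulus $\prod_i\cos\vartheta_i$. Thus

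$$D(\tau)^2=\det(1+Y)=\det(1+sX_\tau)\det(1-sX_\tau). \tag{18}$$

In particular $D$ never vanishes, so it is positive.

We find the leading behaviour by Kac's argument [15]. By (12), $\operatorname{tr}X_\tau^n$ is an integral over $[0,\tau]^n$ of a cyclic product of the bounded integrable kernels $-K\iota^*\pi_{r'-r}\iota$. Dominated convergence gives

$$\frac1\tau\operatorname{tr}X_\tau^n\to\int\operatorname{tr}R(\omega)^n\,\frac{d\omega}{2\pi}.$$

Since $|\operatorname{tr}X_\tau^n|\le|z|\tau$, we may sum the logarithmic series. For $\lambda=\pm s$,

$$\frac1\tau\log\det(1+\lambda X_\tau)\to\int\log\left(1-s^2T(\omega)\right)\frac{d\omega}{2\pi}=-\Delta_0. \tag{19}$$

For the last equality we apply to (14), with $y=\nu$ and $y=i\mu$, the formula

$$\int\log\left(1-\frac{\sin^2\pi y}{\cosh^2\pi\omega}\right)\frac{d\omega}{2\pi}=-y^2.$$

This formula follows by differentiating in $y$ and using $\int d\omega/(\cosh2\pi\omega+\cos2\pi y)=2y/\sin2\pi y$.

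Next,

$$\frac d{d\tau}\log\det(1+\lambda X_\tau)=-\lambda\operatorname{tr}\left[K\iota^*\pi_\tau^*(1+\lambda X_\tau)^{-1}\pi_\tau\iota\right].$$

This belongs to $\mathcal P$ by Lemma 3, and its constant term is $-\Delta_0$ by (19). Integrating and using (18), we obtain $\log D(\tau)+\Delta_0\tau\in\mathcal P$. This proves the claims for $\Omega$.

For the other matrix elements we use Wick's theorem between two different vacua [16]. By covariance, $\langle\Psi,U_\tau\Phi\rangle$ is a finite sum of terms $\langle\Omega,\mathcal A\,U_\tau\Omega\rangle$. Here $\mathcal A$ is a product of fields with elementary arguments, now taken in $\ell^2\otimes\mathbb C^2$. Any one factor can be split as follows:

$$\psi(g)^*=\psi(Ph)^*+\psi((1-P_\tau)h)^*,\qquad h=(1-Y)^{-1}g,$$

$$\psi(g)=\psi((1-P)h')+\psi(P_\tau h'),\qquad h'=(1+Y)^{-1}g.$$

In each line the first term annihilates $\langle\Omega|$ and the second annihilates $U_\tau\Omega$. Move them to the left and to the right respectively.

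In the first line, the anticommutators with another factor $\psi(f)$ are $\langle f,Ph\rangle$ and $\langle f,(1-P_\tau)h\rangle$. One of $Pf$ and $(1-P_\tau)f$ is elementary, so one anticommutator is in $\mathcal P$ by Lemma 3. Their sum is $\langle f,g\rangle$, which is constant or $O(e^{-\beta\tau})$, so both are in $\mathcal P$. The second line is treated in the same way.

Induction on the number of factors gives $\langle\Psi,U_\tau\Phi\rangle/D(\tau)\in\mathcal P$. ∎

Together with Proposition 2, this proves (c).

## 7. The complementary series and their multiplicities

Let $\mathcal C_Q$ be the Casimir operator on the vectors of charge $Q$ and spin $j_Q$. Every non-tempered irreducible representation with spins in $j_Q+\mathbb Z$ contains $j_Q$ once. Every tempered one that contains $j_Q$ has $\mathcal C\ge\frac14$. Statement (b) therefore amounts to finding the spectrum of $\mathcal C_Q$ below $\frac14$, with multiplicities.

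**Lemma 5.** *For $s<1$, the spectrum of $\mathcal C_Q$ below $\frac14$ is contained in $\{\Delta_n(1-\Delta_n):n\ge0,\ \Delta_n<\frac12\}$.*

*Proof.* Put $j=j_Q$. In $\mathsf C(\Delta,j)$, the diagonal matrix element of spin $j$ is [9]

$$\varphi_\Delta(\tau)=\left(\cosh\tfrac\tau2\right)^{-2\Delta}{}_2F_1\left(\Delta+j,\Delta-j;1;\tanh^2\tfrac\tau2\right).$$

The coefficients of this series are nonnegative and $O(n^{2\Delta-2})$. Hence, uniformly for $|j|\le\Delta\le\beta$,

$$\varphi_\Delta(\tau)=c(\Delta)e^{-\Delta\tau}+O(e^{-\beta\tau}),$$

with $c(\Delta)$ positive and bounded. In all other irreducible representations containing $j$, this matrix element is bounded by the Legendre function $P_{-\beta}(\cosh\tau)=O(e^{-\beta\tau})$.

Take $\Psi\in\mathcal F_0$ of charge $Q$ and spin $j$, and let $\rho$ be its spectral measure in the variable $\Delta$. Proposition 4 gives

$$\int_{[0,\beta]}c(\Delta)e^{-\Delta\tau}d\rho(\Delta)-\sum_{\Delta_n\le\beta}c_ne^{-\Delta_n\tau}=O(e^{-\beta\tau}).$$

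The left side is the Laplace transform of a finite complex measure $\rho'$. Integrating it against $e^{-\zeta\tau}$ shows that $\int d\rho'(\Delta)/(\zeta+\Delta)$ extends holomorphically to $\operatorname{Re}\zeta>-\beta$. By Stieltjes inversion, $\rho'$ vanishes on $[0,\beta)$. So $\rho$ is supported there on the $\Delta_n$.

Such vectors $\Psi$ are dense among those of charge $Q$ and spin $j$, and $\beta$ can be taken arbitrarily close to $\frac12$. ∎

*Proof of (b).* The case $z=0$ is covered by Proposition 2. Fix $z\neq0$ and vary $s$. Let $\lambda_1^Q\le\lambda_2^Q\le\cdots$ be the min-max values of $\mathcal C_Q$, and define $d_i^Q(s)\in[0,\frac12]$ by

$$d_i^Q(1-d_i^Q)=\min\left(\lambda_i^Q,\tfrac14\right).$$

On the common core, the quadratic form of $\mathcal C_Q+j_Q(j_Q+1)$ is $\|\hat L\Psi\|^2$. The square roots of its min-max values change by at most $\|\hat L(s)-\hat L(s')\|$. By (11), every $d_i^Q$ is continuous on $[0,1]$.

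Let $\mathcal I_n=\{s:\Delta_n(s)<\frac12\}$. Since $\Delta_0$ increases from zero, $\mathcal I_0$ is an interval containing $0$. For $n\ge1$, the inequality $\Delta_n<\frac12$ forces $\nu>0$, and then $d\Delta_n/d\nu=2\nu-n\le0$. So $\mathcal I_n$ is either empty or an interval containing $1$.

For $s<1$ the curves $\Delta_n(s)$ are separated by $\varepsilon(s)>0$. Lemma 5 and continuity therefore imply:

$$d_i^Q(s_0)=\Delta_n(s_0)<\tfrac12\ \text{ for some } s_0<1\quad\Longrightarrow\quad d_i^Q=\Delta_n\ \text{ on all of }\mathcal I_n. \tag{20}$$

At $s=0$ we have $d_1^0=0$, and all the other $d_i^Q$ equal $\frac12$. By (20), $d_1^0=\min(\Delta_0,\frac12)$ for all $s$, and no other $d_i^Q$ follows the curve $\Delta_0$.

Suppose another $d_i^Q$ is below $\frac12$ at some $s_0<1$. It follows a curve $\Delta_n$ with $n\ge1$, so $d_i^Q(1)=\Delta_n(1)<\frac12$. Proposition 2 leaves only two possibilities:

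- it is $d_1^{\pm1}$, and $\Delta_n(1)=\Delta_1(1)$;
- it is $d_2^0$, and $\Delta_n(1)=\Delta_2(1)$.

Assume first that $|\alpha|<\frac12$. Then $\varepsilon(1)>0$, so $n=1$ in the first case and $n=2$ in the second. Conversely, if $\mathcal I_1$ is not empty, then $d_1^{\pm1}<\frac12$ near $s=1$, and so $d_1^{\pm1}=\Delta_1$ on $\mathcal I_1$. The same applies to $d_2^0$ and $\mathcal I_2$. We have proved

$$d_1^0=\min(\Delta_0,\tfrac12),\qquad d_1^{\pm1}=\min(\Delta_1,\tfrac12),\qquad d_2^0=\min(\Delta_2,\tfrac12), \tag{21}$$

with all the other $d_i^Q$ equal to $\frac12$.

For $\alpha=\frac12$ the curves all meet at $s=1$, so $n$ must be identified differently. Fix $\mu$ and $s_0<1$, and let $\alpha\uparrow\frac12$. For $Q=0,\pm1$ we have $j_Q=Q(\alpha-\frac12)$, and the space on which $\mathcal C_Q$ acts does not depend on $\alpha$.

These operators converge on a common core, hence in the strong resolvent sense. Every spectral point of the limit is then a limit of spectral points [17]. By (21), only $\Delta_1$ can occur in charge $\pm1$, and only $\Delta_0$ and $\Delta_2$ in charge $0$. This identifies $n$ as before, and (21) follows for $\alpha=\frac12$.

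Only finitely many min-max values lie below $\frac14$. They are therefore eigenvalues, counted with multiplicity, and they exhaust that part of the spectrum. Taking the value (7) of $s$ proves (b). ∎

## 8. Ramond fields and the flat limit

By (3) and (4), $\Delta_0=0$ exactly when $\alpha=E=0$. The eigenspaces of an invariant density matrix with nonzero eigenvalue are finite dimensional, so $\widetilde G$ acts trivially on them. Also, $B_1^2+B_2^2=\mathcal C+J^2$ is at least $\frac14$ in every tempered representation. The theorem thus has the following consequence.

**Corollary.** *An invariant density matrix on $\mathcal F$ exists if and only if $\alpha=E=0$, and it is then unique. Whenever $\Delta_0<\frac12$, every smooth vector satisfies*

$$\|\hat B_1\Psi\|^2+\|\hat B_2\Psi\|^2\ge\Delta_0(1-\Delta_0)\|\Psi\|^2,$$

*and the bound is attained.*

For $E=0$, the integral (19) shows that $\Delta_0$ is nonincreasing in $m$, so $\Delta_0\le\alpha^2\le\frac14$. Every twisted sector in zero field therefore contains a complementary series, whatever the mass.

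In the Ramond case with $E=0$, all spins are integers and $U$ is a representation of $SO_0(1,2)$ itself. The boosts are unitarily implemented, and the breaking observed in [1] reflects the absence of an invariant vector. For $\sinh\pi m\le1$ we have $\sin\pi\varepsilon=\sinh\pi m$ and

$$\Delta_0=m^2+\left(\tfrac12-\varepsilon\right)^2,\qquad\Delta_1=m^2+\tfrac14+\varepsilon^2,\qquad\Delta_2=m^2+\left(\tfrac12+\varepsilon\right)^2.$$

At $m=0$ there are four copies of $\mathsf C(\frac14,0)$. As the mass grows, first the component of weight $\Delta_2$ and then the two of weight $\Delta_1$ reach $\frac12$ and disappear. For $\sinh\pi m>1$ the remaining weight is

$$\Delta_0=m^2-\frac1{\pi^2}\operatorname{arccosh}^2(\sinh\pi m)\ \sim\ \frac{4m}\pi\,e^{-2\pi m}\qquad(m\to\infty).$$

The flat limit gives an independent check of (3). A boost of rapidity $\tau$ sweeps the circle $t=0$ over an area $4\tau$, and the survival probability of $\Omega$ decays as $e^{-2\Delta_0\tau}$. The decay rate per unit area is thus $\Delta_0/2$. When $E\to+\infty$ with $m^2/E>0$ fixed, (3) gives

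$$\frac{\Delta_0}2\sim-\frac E{2\pi}\log\left(1-e^{-\pi m^2/E}\right).$$

This is the two-dimensional form of Schwinger's vacuum decay rate [18]. Other notions of vacuum persistence on $dS_2$, based on one-loop effective actions, are studied in [6].

## Appendix A. The angle between the two lines

Define

$$I_k(a,b)=\int_0^\pi e^{ik\theta}\left(2\sin\tfrac\theta2\right)^{a-1}\left(2\cos\tfrac\theta2\right)^{b-1}d\theta,$$

continued meromorphically in $a$ and $b$. Away from the poles, the endpoint expansion of Fourier integrals [19] gives, as $k\to\pm\infty$,

$$I_k(a,b)=2^{b-1}\Gamma(a)(-ik)^{-a}\left(1+O(k^{-1})\right)+2^{a-1}\Gamma(b)e^{i\pi k}(ik)^{-b}\left(1+O(k^{-1})\right). \tag{22}$$

Let $m>0$, $a=i(\mu-E)$ and $b=i(\mu+E)$, so that $|a||b|=m^2$. Put

$$x_\pm=I_{p\pm1/2}(a,b+1),\qquad y_\pm=I_{p\pm1/2}(a+1,b),\qquad \zeta=I_p(a+1,b+1).$$

The definition and one integration by parts, continued from $\operatorname{Re}a,\operatorname{Re}b>0$, give

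$$x_+-x_-=i\zeta,\qquad y_++y_-=\zeta,\qquad a(x_++x_-)+ib(y_+-y_-)+2ip\zeta=0.$$

Hence $(p+i\mu)\zeta=iax_-+by_-$, and

$$(p+i\mu)x_+=(p+iE)x_--|b|y_-,\qquad(p+i\mu)y_+=-|a|x_-+(-p+iE)y_-.$$

It follows that

$$v_k=\begin{pmatrix}|a|^{1/2}I_k(a,b+1)\\-|b|^{1/2}I_k(a+1,b)\end{pmatrix}$$

solves (8). So does $\tilde v_k=\sigma_3v_{-k}$, because $M_0(-p)^*=-\sigma_3M_0(p)\sigma_3$.

By (22), both solutions behave as

$$\begin{pmatrix}c_1^\pm\,\kappa_1|k|^{-a}\\ c_2^\pm\,\kappa_2e^{i\pi k}|k|^{-b}\end{pmatrix}+O(|k|^{-1}),\qquad k\to\pm\infty,$$

with common nonzero constants $\kappa_1,\kappa_2$. The amplitudes are

$$v:\quad c_1^\pm=e^{\mp\pi|a|/2},\qquad c_2^\pm=e^{\pm\pi|b|/2},$$

$$\tilde v:\quad c_1^\pm=e^{\pm\pi|a|/2},\qquad c_2^\pm=e^{-2\pi i\alpha}e^{\mp\pi|b|/2}.$$

The combination $w^+=e^{-2\pi i\alpha-\pi|b|/2}v-e^{\pi|b|/2}\tilde v$ has

$$c_2^+=0,\qquad c_1^+=e^{-2\pi i\alpha-\pi\mu}-e^{\pi\mu}\neq0,\qquad c_1^-=e^{-2\pi i\alpha-\pi E}-e^{\pi E}.$$

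In particular $v$ and $\tilde v$ are independent, so some nonzero combination $w^-$ has $c_1^-=0$.

Scalar products of solutions do not depend on $k$. The limit $k\to+\infty$ gives $\|w^+\|=|\kappa_1c_1^+|$. The limit $k\to-\infty$ shows that the component of $w^+$ orthogonal to $w^-$ has norm $|\kappa_1c_1^-|$. Thus $s=|c_1^-/c_1^+|$, with the amplitudes of $w^+$. Since

$$\left|e^{-2\pi i\alpha-\pi y}-e^{\pi y}\right|^2=4\left(\sin^2\pi\alpha+\sinh^2\pi y\right)\qquad(y\in\mathbb R),$$

this is (7).

## Appendix B. Spectral representation of a boost

Realize $e_k$ as $(2\pi)^{-1/2}e^{ik\theta}$ on $(-\pi,\pi)$. By (5),

$$B_2=-i\left[\sin\theta\,\partial_\theta+\left(\tfrac12+i\mu\right)\cos\theta\right].$$

On each half of the interval, put $x=\log|\tan\frac\theta2|$. The map $f\mapsto|\sin\theta|^{1/2+i\mu}f$ is unitary onto $L^2(\mathbb R,dx)$ and turns $B_2$ into $-i\partial_x$. Fourier transformation in $x$ gives the representation used in Section 6.

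The image of $e_k$ and all its $x$-derivatives are $O(e^{-|x|/2})$, because $|\sin\theta|=1/\cosh x$. This proves the stated holomorphy and decay of $G_k$. Up to a constant phase,

$$G_k(\omega)=\frac1{\sqrt\pi}\begin{pmatrix}I_k(a,b)\\ I_{-k}(a,b)\end{pmatrix},\qquad a=\tfrac12+i(\mu-\omega),\quad b=\tfrac12+i(\mu+\omega).$$

Let $\omega$ be real. Equation (5) gives

$$2i\omega\,G_k=\left(k+\tfrac12+i\mu\right)G_{k+1}-\left(k-\tfrac12-i\mu\right)G_{k-1}.$$

Multiply on the right by $G_k^*$ and take the Hermitian part. This shows that

$$W=\tfrac12\left[(p+i\mu)G_{p+1/2}G_{p-1/2}^*+(p-i\mu)G_{p-1/2}G_{p+1/2}^*\right]$$

does not depend on $p\in\mathbb Z+\alpha$. At $p=\alpha$ it equals $-R(\omega)$.

We evaluate $W$ as $p\to+\infty$. By (22), $G_k=k^{-a}\xi+k^{-b}\eta_k+O(k^{-3/2})$, where

$$\xi=\frac{2^{b-1}\Gamma(a)}{\sqrt\pi}\begin{pmatrix}e^{i\pi a/2}\\ e^{-i\pi a/2}\end{pmatrix},\qquad\eta_k=\frac{2^{a-1}\Gamma(b)}{\sqrt\pi}\begin{pmatrix}e^{i\pi(k-b/2)}\\ e^{-i\pi(k-b/2)}\end{pmatrix}.$$

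Both are unit vectors, since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$. Because $\eta_{k+1}=-\eta_k$, the cross terms in $W$ cancel in the limit, and $W=\xi\xi^*-\eta_k\eta_k^*$.

So $R(\omega)$ is a difference of two rank one projections. It is traceless, and its square is the scalar

$$|\det(\xi,\eta_k)|^2=\frac{\left|\sin\pi\left(\frac12+i\mu-k\right)\right|^2}{\cosh\pi(\mu-\omega)\cosh\pi(\mu+\omega)}=\frac{|\sin\pi z|^2}{\cosh^2\pi\omega+\sinh^2\pi\mu}.$$

This proves (13) for real $\omega$. Analytic continuation extends it to the strip.
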